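\documentclass[10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,paralist}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{inner}{\innername}
\newcommand{\innername}{}
\newenvironment{reptheorem}[1]{\renewcommand{\innername}{Theorem~\ref{#1}}\begin{inner}}{\end{inner}}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{question}[lemma]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\gh}{\mathrm{GH}}

\begin{document}

\title[Odd maps and Delsarte's bound]{Zeros of odd maps, Delsarte's bound,\\ and distances between spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

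\begin{abstract}
Adams, Bush, and Frick showed that a large projective code forces every odd map $S^d\to\R^n$ to capture the origin in the convex hull of the image of a set of small diameter.
We prove a converse in which Delsarte's linear programming bound takes the place of the size of the code.
It holds in all dimensions and at all angles, and it loses only a factor $O(d\log d)$.
We then show the following:
(i)~the $\Z/2$-Carath\'eodory number of $S^d$ obeys the Kabatiansky--Levenshtein bound, and its excess over $\pi/2$ has order $d^{-1/2}$ when $n$ is a large fixed power of $d$;
(ii)~for symmetric subsets of spheres the converse with codes is false, although its topological analogue is true;
(iii)~the overdetermined Ham Sandwich theorem cannot be improved beyond Delsarte's bound.
We also determine $\pi-2d_{\gh}(S^d,S^n)$ up to a universal constant for all $3\le d<n$, and asymptotically when $d$ and $n/d$ both grow.
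\end{abstract}

\maketitle

\section{Introduction}

Equip $S^d$ with its geodesic metric, and let $P_d(\theta)$ be the largest number of lines through the origin of $\R^{d+1}$ with pairwise angles at least $\theta$.
Such a family is a \emph{projective code}.
We compare $P_d(\theta)$ with the following quantity.
For $0<\theta<\pi$, let $N_d(\theta)$ be the least dimension of a vector space $V$ of continuous odd functions $S^d\to\R$ with this property:
\begin{equation}\label{eq:property}
\text{for each $A\subset S^d$ of diameter at most $\pi-\theta$, some $f\in V$ is positive on $A$.}
\end{equation}
The Borsuk--Ulam theorem says that $N_d(\theta)\ge d+1$.
The main theorem of Adams, Bush, and Frick~\cite[Theorem~1]{ABF2} says that
\begin{equation}\label{eq:ABF}
N_d(\theta)\ge P_d(\theta).
\end{equation}
They asked whether one can improve upper bounds for codes by exhibiting suitable odd functions.

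This requires small spaces $V$.
On the circle, trigonometric polynomials are optimal~\cite{ABF1}.
In high dimensions, the only general construction we know of comes from the covering argument in~\cite[Theorem~3]{ABF2}.
It uses one function for each ball in a covering of $\R P^d$ by balls of radius $\theta/2$.
This gives only the volume bound $(\sin\frac{\theta}{2})^{-d+o(d)}$, which is exponentially large even at $\theta=\pi/2$.

Much better bounds for codes come from linear programming.
Let $\Delta_d(\theta)$ be Delsarte's bound for codes of angle $\theta$ in $S^d$; see Section~\ref{ssec:codes}.
Our main result is:

\begin{theorem}\label{thm:main}
For all $d\ge1$ and $0<\theta<\pi$,
\[N_d(\theta)\le 90\,d\log(33(d+1))\cdot\Delta_d(\theta).\]
The space $V$ can be chosen to consist of polynomials.
\end{theorem}

Thus every Delsarte bound is, up to a factor $O(d\log d)$, an instance of~\eqref{eq:ABF}.
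A factor of order $d$ is needed in a bound valid at all angles, since $\Delta_d(2\pi/3)\le3$.

The \emph{$\Z/2$-Carath\'eodory number} $c_n(S^d)$ of~\cite{ABF2} is the infimum of those $t$ for which every continuous odd map $f\colon S^d\to\R^n$ satisfies $0\in\conv f(A)$ for some set $A$ of diameter at most $t$.
If $N_d(\theta)\le n$, then $c_n(S^d)\ge\pi-\theta$.
Our method gives the following estimates.

\begin{theorem}\label{thm:rates}
\begin{compactenum}[(a)]
\item Fix $0<\theta<\frac\pi2$ and put $u=\frac{1-\sin\theta}{2\sin\theta}$. As $d\to\infty$,
\[\log\frac1{\sin\theta}\le\frac{\log N_d(\theta)}{d}\le(1+u)\log(1+u)-u\log u+o(1).\]
\item There are constants $c,C>0$ such that, whenever $Cd^{5/2}\log(2d)\le n\le e^d$,
\[c\sqrt{\frac{\log n}{d\log(2d/\log n)}}\le c_n(S^d)-\frac\pi2\le\sqrt{\frac{2\log n}{d}}.\]
\item For fixed $\kappa>\frac52$ and $n=\lfloor d^\kappa\rfloor$, we have $c_n(S^d)=\frac\pi2+\Theta(d^{-1/2})$.
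\end{compactenum}
\end{theorem}

For example, $N_d(\pi/3)\le1.321^d$ for large $d$, where coverings give about $2^d$.
In the range of~(c), the best earlier lower bound known to us is $c_n(S^d)\ge\arccos(-\frac1{d+1})=\frac\pi2+\Theta(d^{-1})$, which comes from the identity map and Jung's theorem.

The closest earlier work concerns a topological relaxation of $N_d(\theta)$.
A space $V$ satisfying~\eqref{eq:property} gives an odd map from the metric thickening $S^d_{\pi-\theta}$ to $S^{\dim V-1}$~\cite[Theorem~4]{ABF2}.
Frick, Hosseini, Myzelev, Narnapatti, and Vasileuski~\cite{FHMNV} recently constructed odd maps from Vietoris--Rips complexes of $S^d$ to spheres of dimension at most
\[4P_d(\theta-2\varepsilon)\log^2(2C_d(\varepsilon)),\]
where $C_d(\varepsilon)$ is the number of $\varepsilon$-balls needed to cover $\R P^d$.
Their maps come from Morse theory.
They are not induced by functions on $S^d$, so they do not bound $N_d(\theta)$.

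We do not prove that $\Delta_d$ can be replaced by $P_d$ in Theorem~\ref{thm:main}.
The next result shows that no argument valid for all symmetric subsets of a sphere can do so.

\begin{theorem}\label{thm:gap}
For infinitely many $m$ there is a set $X=-X\subset S^{m-1}$ of $2m$ points with the following properties.
No three points of $X$ are pairwise orthogonal.
Every space of odd functions on $X$ that contains a positive function for each subset of diameter at most $\frac\pi2$ has dimension greater than $m^{1/3}/20$.
\end{theorem}

Finally, it was asked in~\cite{ABF2} how $c_n(S^d)$ compares with twice the Gromov--Hausdorff distance $d_\gh(S^d,S^n)$, whose study was begun in~\cite{LMS}.
The inequality $c_n(S^d)\le2d_\gh(S^d,S^n)$ follows from~\cite{Poly}, and Lim, M\'emoli, and Wang~\cite{LMW} showed that it can be far from an equality.
Harrison and Jeffs~\cite{HJ} found the exact distance for $d=1$ and the order of $\pi-2d_\gh(S^d,S^n)$ for $d=2$.
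For fixed $d\ge3$, these papers place this difference between $n^{-1/2}$ and $(\log n/n)^{1/2}$, up to constants.
We show that the upper bound of~\cite{LMW} has the right order for all $n>d\ge3$.

\begin{theorem}\label{thm:gh}
For $3\le d<n$ put $\Gamma=\sqrt{\frac dn\log\frac{en}{d}}$. There is a universal $c>0$ with
\[c\,\Gamma\le\pi-2d_\gh(S^d,S^n)\le(\pi+2)\Gamma.\]
As $n/d\to\infty$, uniformly in $d\ge3$,
\[2\sqrt{1-\tfrac2d}-o(1)\le\frac{\pi-2d_\gh(S^d,S^n)}{\Gamma}\le2+o(1).\]
In particular, $d_\gh(S^d,S^n)=\frac\pi2-(1+o(1))\Gamma$ when $d\to\infty$ and $n/d\to\infty$.
\end{theorem}

The lower bound in Theorem~\ref{thm:rates}(a), and the upper bounds in Theorem~\ref{thm:rates}(b),(c) and Theorem~\ref{thm:gh}, follow from earlier work. We include them for comparison.

\section{Context}

We collect the results that we use. Logarithms are natural, and $\dist$ denotes geodesic distance.

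\subsection{Codes and Delsarte's bound}\label{ssec:codes}

A symmetric kernel $K$ on a set $X$ is \emph{admissible for $\theta$} if
\begin{compactenum}[(1)]
\item $\sum_{x,y}a_xa_yK(x,y)\ge(\sum_xa_x)^2$ for every finitely supported $a\colon X\to\R$, and
\item $K(x,y)\le0$ whenever $\dist(x,y)\ge\theta$.
\end{compactenum}
A \emph{Delsarte function} is a continuous $F\colon[-1,1]\to\R$ such that $F(\langle x,y\rangle)$ is admissible on $S^d$.
Let $\Delta_d(\theta)$ be the infimum of $F(1)$ over these functions.
Taking $a$ to be an indicator function shows that a $\theta$-separated subset of $S^d$ has at most $\Delta_d(\theta)$ points~\cite{DGS}.
For instance, $F(t)=1+2t$ gives $\Delta_d(2\pi/3)\le3$.

Kabatiansky and Levenshtein~\cite{KL} proved that, for fixed $0<\theta<\frac\pi2$ and $u=\frac{1-\sin\theta}{2\sin\theta}$,
\begin{equation}\label{eq:KL}
\tfrac1d\log\Delta_d(\theta)\le(1+u)\log(1+u)-u\log u+o(1).
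\end{equation}
Salmon~\cite{Sal} has since determined the exact exponential rate of Delsarte's program. Theorem~\ref{thm:main} transfers that rate to an upper bound for $N_d(\theta)$ as well.

We need two volume estimates.
First, by the Bishop--Gromov inequality, the volumes of balls of radii $R\ge r$ in $S^d$ have ratio at most $(R/r)^d$.
Second, a ball of radius $\theta\le\frac\pi2$ occupies at most the fraction $(\sin\theta)^d$ of $\R P^d$; see~\cite[Lemma~2.1]{LMW}.
Hence a projective code of angle $\theta$ with fewer than $(\sin\theta)^{-d}$ lines can be extended by another line, and
\begin{equation}\label{eq:GV}
P_d(\theta)\ge(\sin\theta)^{-d}.
\end{equation}

\subsection{Gaussian width}

The \emph{width} of a compact set $T$ of unit vectors in a Euclidean space $H$ is $w(T)=\E\max_{z\in T}\langle g,z\rangle$, where $g$ is a standard Gaussian vector.

\begin{lemma}[Gordon~\cite{Gor}]\label{lem:gordon}
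If $G\colon H\to\R^n$ is a standard Gaussian matrix, then
\[\E\min_{z\in T}\|Gz\|\ge\frac{n}{\sqrt{n+1}}-w(T).\]
In particular, if $n\ge w(T)^2+1$, then some linear map $H\to\R^n$ has no zero on $T$.
\end{lemma}

\subsection{Gromov--Hausdorff distances between spheres}

Lim, M\'emoli, and Wang~\cite[Main Theorem~(II)]{LMW} proved that, for $1\le d<n$,
\begin{equation}\label{eq:LMW}
\pi-2d_\gh(S^d,S^n)\le\sqrt{\tfrac dn}\left(\pi+2\sqrt{\log\tfrac{en}d}\right).
\end{equation}
In the other direction we use the following case of~\cite[Theorem~3.1]{HJ}.

\begin{lemma}[Harrison--Jeffs]\label{lem:HJ}
Let $Q\subset S^d$ and $Q'\subset S^n$ be finite centrally symmetric sets of equal size.
Suppose that both are $\theta$-separated, and that all their Voronoi cells have diameter at most $\pi-\theta$.
Then $2d_\gh(S^d,S^n)\le\pi-\theta$.
\end{lemma}

\section{Odd maps from positive definite kernels}\label{sec:main}

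A Delsarte function gives an odd map into a Hilbert space under which sets of small diameter have convex hulls far from the origin.
We will project this map to a space of low dimension.
Random projection is a standard way to turn a margin into a bound on sign-rank~\cite{BES}, but the usual union bound would have to run over all sets $A$.
We avoid this with a width estimate of the kind used in sparse recovery~\cite{RV}.

\begin{lemma}\label{lem:compress}
Let $Y=-Y$ be a finite subset of a sphere, and let $\psi\colon Y\to H$ be an odd map to a Euclidean space with $\|\psi(y)\|^2\le\Lambda$ for all $y$.
Suppose that for each $B\subset Y$ of diameter at most $\delta$, every point of $\conv\psi(B)$ has norm at least $1$.
Then there is an odd map $\Psi\colon Y\to\R^n$ with
\[n\le4\Lambda\bigl(1+\log(1+|Y|/\Lambda)\bigr)+2\]
such that $0\notin\conv\Psi(B)$ for each such $B$.
\end{lemma}

\begin{proof}
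Choose unit vectors $e_y$, for $y\in Y$, with $e_{-y}=-e_y$ and with $e_x\perp e_y$ for $x\ne\pm y$.
Put $\widetilde\psi(y)=(\psi(y),\sqrt\Lambda\,e_y)$, and extend $\widetilde\psi$ linearly to measures on $Y$.
Let $\mu$ be a probability measure whose support has diameter at most $\delta$.
By hypothesis the support contains no antipodal pair, so
\begin{equation}\label{eq:norm}
\|\widetilde\psi(\mu)\|^2\ge1+\Lambda\sum_y\mu_y^2.
\end{equation}
Let $T$ be the compact set of all vectors $\widetilde\psi(\mu)/\|\widetilde\psi(\mu)\|$ arising in this way.

The Gaussian variables $Z_y=\langle g,\widetilde\psi(y)\rangle$ have variance at most $2\Lambda$.
For $v\ge0$, the Cauchy--Schwarz inequality gives
\[
\langle g,\widetilde\psi(\mu)\rangle
\le v+\sum_y\mu_y(Z_y-v)_+
\le\Bigl(1+\Lambda\sum_y\mu_y^2\Bigr)^{1/2}\Bigl(v^2+\frac1\Lambda\sum_y(Z_y-v)_+^2\Bigr)^{1/2}.
\]
The Gaussian tail bound gives
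\[\E(Z_y-v)_+^2\le\int_0^\infty2s\,e^{-(v+s)^2/4\Lambda}\,ds\le4\Lambda e^{-v^2/4\Lambda}.\]
By~\eqref{eq:norm} and Jensen's inequality, $w(T)^2\le v^2+4|Y|e^{-v^2/4\Lambda}$.
Taking $v^2=4\Lambda\log(1+|Y|/\Lambda)$ yields
\[w(T)^2\le4\Lambda\bigl(1+\log(1+|Y|/\Lambda)\bigr).\]
Let $n=\lceil w(T)^2\rceil+1$.
Lemma~\ref{lem:gordon} provides a linear map $G$ to $\R^n$ with no zero on $T$, and $\Psi=G\circ\widetilde\psi$ is as required.
\end{proof}

\begin{corollary}\label{cor:kernel}
Let $Y=-Y$ be a finite subset of a sphere, and let $K$ be a kernel on $Y$, admissible for $\theta$, with $K(y,y)\le L$ for all $y$.
Then there is an odd map $\Psi\colon Y\to\R^n$ with
\[n\le8L\bigl(1+\log(1+|Y|/2L)\bigr)+2\]
such that $0\notin\conv\Psi(B)$ for every $B\subset Y$ of diameter at most $\pi-\theta$.
\end{corollary}

\begin{proof}
The kernel is positive semidefinite, so $K(x,y)=\langle\varphi(x),\varphi(y)\rangle$ for some map $\varphi$.
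Put $\psi(y)=(\varphi(y)-\varphi(-y))/\sqrt2$. Then $\psi$ is odd and $\|\psi(y)\|^2\le2L$.
Let $\mu$ be a probability measure on $B$, and let $\bar\mu$ be its image under the antipodal map.
For $x,y\in B$ we have $\dist(x,-y)\ge\theta$, so $K(\mu,\bar\mu)\le0$. Therefore
\[\|\psi(\mu)\|^2=\tfrac12K(\mu,\mu)+\tfrac12K(\bar\mu,\bar\mu)-K(\mu,\bar\mu)\ge1.\]
Now apply Lemma~\ref{lem:compress} with $\Lambda=2L$.
\end{proof}

Next we pass from a finite set to the sphere.
For $0<\varepsilon<\frac\pi2$, let $Y_\varepsilon\subset S^d$ be the preimage of a maximal $\varepsilon$-separated subset of $\R P^d$.

\begin{lemma}\label{lem:net}
Let $\Psi\colon Y_\varepsilon\to\R^n$ be odd, and suppose that $0\notin\conv\Psi(B)$ for every $B\subset Y_\varepsilon$ of diameter at most $\pi-\theta+2\varepsilon$.
Then some space of odd polynomials of dimension at most $n$ satisfies~\eqref{eq:property}.
\end{lemma}

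\begin{proof}
There are finitely many such sets $B$.
So there is $\gamma>0$ such that each of them has a unit vector $z_B$ with $\langle z_B,\Psi(y)\rangle\ge\gamma$ for all $y\in B$.
Every point of $S^d$ is at distance less than $\varepsilon$ from $Y_\varepsilon$, so
\[f(x)=\frac{\sum_{y\in Y_\varepsilon}(\varepsilon-\dist(x,y))_+\Psi(y)}{\sum_{y\in Y_\varepsilon}(\varepsilon-\dist(x,y))_+}\]
is a continuous odd map.
Given $A$ of diameter at most $\pi-\theta$, let $B$ consist of the points of $Y_\varepsilon$ at distance less than $\varepsilon$ from $A$.
Then $B$ has diameter at most $\pi-\theta+2\varepsilon$, and $\langle z_B,f\rangle\ge\gamma$ on $A$.
Approximate $f$ uniformly to within $\gamma/2$ by an odd polynomial map, and take the span of its coordinates.
\end{proof}

Lemma~\ref{lem:net} loses a little in the angle. We recover this at constant cost by stretching a random cap onto a hemisphere.
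Averaging over caps to compare angles is a classical device~\cite{KL}, and Cohn and Zhao~\cite{CZ} apply it to linear programming bounds.

\begin{lemma}\label{lem:stretch}
Let $F$ be a Delsarte function for $\theta$, and let $\eta=\frac1{8(d+1)}$.
There is a kernel $K$ on $S^d$, admissible for $(1-\eta)\theta$, with $K(x,x)\le11F(1)$ for all $x$.
\end{lemma}

\begin{proof}
Let $\rho=1-\eta$ and $b=\sqrt{1-\rho^2}$.
For $e\in S^d$, let $C_e=\{x:\langle x,e\rangle\ge b\}$.
Write $x\in C_e$ as $x'+he$ with $x'\perp e$, and define
\[T_e(x)=\rho^{-1}\bigl(x'+\sqrt{h^2-b^2}\,e\bigr)\in S^d.\]
The function $\sqrt{h^2-b^2}$ has derivative at least $1$ for $h>b$.
Hence $\|T_ex-T_ey\|\ge\|x-y\|/\rho$.
By concavity, $\sin(\rho\theta/2)\ge\rho\sin(\theta/2)$.
So $\dist(x,y)\ge\rho\theta$ implies $\dist(T_ex,T_ey)\ge\theta$.

Let $e$ be uniformly random, and let $q$ be the normalized volume of $C_e$.
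For fixed $x$, the variable $h=\langle x,e\rangle$ satisfies $\E h^2=\frac1{d+1}$ and $\E h^4\le\frac3{(d+1)^2}$.
Also $b^2\le2\eta=\frac14\E h^2$.
The Paley--Zygmund inequality and symmetry give $q\ge\frac12\cdot(\frac34)^2\cdot\frac13=\frac3{32}$.
Define
\[K(x,y)=q^{-2}\,\E\bigl[1_{C_e}(x)\,1_{C_e}(y)\,F(\langle T_ex,T_ey\rangle)\bigr].\]
Then $K(x,x)=F(1)/q\le11F(1)$, and $K(x,y)\le0$ when $\dist(x,y)\ge\rho\theta$.
Finally,
\[\sum_{x,y}a_xa_yK(x,y)\ge q^{-2}\,\E\Bigl(\sum_xa_x1_{C_e}(x)\Bigr)^2\ge\Bigl(\sum_xa_x\Bigr)^2.\qedhere\]
\end{proof}

\begin{reptheorem}{thm:main}
For all $d\ge1$ and $0<\theta<\pi$, some space of odd polynomials of dimension at most $90\,d\log(33(d+1))\,\Delta_d(\theta)$ satisfies~\eqref{eq:property}.
\end{reptheorem}

\begin{proof}
Let $F$ be a Delsarte function for $\theta$. Put $\eta=\frac1{8(d+1)}$ and $\varepsilon=\eta\theta/2$.
A maximal $\theta$-separated subset of $S^d$ has at most $F(1)$ points, and the balls of radius $\theta$ around these points cover $S^d$.
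The set $Y_\varepsilon$ is $\varepsilon$-separated, so each of these balls contains at most $(2\theta/\varepsilon+1)^d\le D\coloneqq(33(d+1))^d$ of its points.
Thus $|Y_\varepsilon|\le DF(1)$.

Apply Corollary~\ref{cor:kernel} on $Y_\varepsilon$ to the kernel of Lemma~\ref{lem:stretch}, with $L=11F(1)$.
Since $(1-\eta)\theta=\theta-2\varepsilon$, the resulting map satisfies the hypothesis of Lemma~\ref{lem:net}.
Using $D\ge66$ and $F(1)\ge1$, its target has dimension at most
\[88F(1)\bigl(1+\log(1+D/22)\bigr)+2\le90F(1)\log D.\]
Take the infimum over $F$.
\end{proof}

\section{The $\Z/2$-Carath\'eodory number of spheres}

For diameters close to $\pi/2$ it is simplest to apply Lemma~\ref{lem:compress} to a tensor power.

\begin{lemma}\label{lem:tensor}
There is a constant $C_0$ with the following property. If $1\le k\le d$ and
\[n\ge C_0\,d\log(2d)\,(11d/k)^{k+1/2},\]
then $c_n(S^d)\ge\frac\pi2+\frac14\sqrt{k/(11d)}$.
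\end{lemma}

\begin{proof}
Put $a=\sqrt{k/(11d)}$.
Let $\mu$ be a probability measure on $S^d$, and let $t=\langle x,y\rangle$, where $x$ and $y$ are independent with law $\mu$.
The function $t^{2k}$ has nonnegative Gegenbauer coefficients, so $\E t^{2k}$ is minimized by the uniform measure. Hence
\[\E t^{2k}\ge\prod_{j=0}^{k-1}\frac{2j+1}{d+1+2j}\ge\frac{k!}{(4d)^k}\ge a^{2k}.\]
If the support of $\mu$ has diameter at most $\frac\pi2+\frac a2$, then $t\ge-a/2$. In that case
\[\E t^{2k+1}\ge\E|t|^{2k+1}-2(a/2)^{2k+1}\ge\tfrac12a^{2k+1}.\]
Let $\varepsilon=a/8$ and $\Lambda=2a^{-2k-1}$.
The map $\psi(y)=\sqrt\Lambda\,y^{\otimes(2k+1)}$ on $Y_\varepsilon$ has $\|\psi(\mu)\|^2=\Lambda\,\E t^{2k+1}$.
It therefore satisfies the hypothesis of Lemma~\ref{lem:compress} with $\delta=\frac\pi2+\frac a2$.
Since $|Y_\varepsilon|\le(2\pi/\varepsilon)^d$, Lemmas~\ref{lem:compress} and~\ref{lem:net} give $N_d(\frac\pi2-\frac a4)=O(\Lambda d\log(2d))$.
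\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rates}]
Part (a) follows from~\eqref{eq:ABF}, \eqref{eq:GV}, \eqref{eq:KL}, and Theorem~\ref{thm:main}.

For the upper bounds we use~\eqref{eq:ABF} in the following form~\cite{ABF2}: if $P_d(\theta)>n$, then $c_n(S^d)\le\pi-\theta$.
Together with~\eqref{eq:GV}, this gives
\[c_n(S^d)-\tfrac\pi2\le\arccos(n^{-1/d})\le\sqrt{2\log n/d}.\]

For the lower bound in (b), put $\ell=\log n$ and $v=\log(2d/\ell)\ge\log2$.
Let $k=\lfloor c'\ell/v\rfloor$, where $c'>0$ is a small constant. Then $k\le d$.
If $k=0$, apply Lemma~\ref{lem:tensor} with $1$ in place of $k$. This is allowed when $C$ is large, and it gives the claim.
If $k\ge1$, then, because $x\log(11d/x)$ increases on $(0,d]$,
\[(k+\tfrac12)\log\frac{11d}k\le\frac32c'\ell\left(1+\frac{\log(11v/2c')}{v}\right)\le\frac\ell2\]
for small $c'$.
Also $C_0d\log(2d)\le\sqrt n$ when $C$ is large.
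So Lemma~\ref{lem:tensor} applies, and $k\ge c'\ell/2v$ gives the claim.

The lower bound in (c) is the case $k=1$ of Lemma~\ref{lem:tensor}.
For the upper bound, choose $j$ with $2^j\le d+1<2^{j+1}$, and let $w=\lceil\kappa\rceil+1$.
For large $d$, dual BCH codes provide $2^{jw}>n$ unit vectors in $\R^{2^j}$ whose pairwise inner products have absolute value at most $2w\,2^{-j/2}$.
This is the Carlitz--Uchiyama bound; see~\cite[Chapter~9]{MS}.
Hence $P_d(\frac\pi2-O(d^{-1/2}))>n$.
\end{proof}

\section{Symmetric sets with small codes}

We combine the random block construction of Dudek and R\"odl~\cite{DR} with the counting method of Alon, Frankl, and R\"odl~\cite{AFR}.
We use Warren's theorem~\cite{War}: $M$ real polynomials of degree at most $2$ in $N\le M$ variables take at most $(8eM/N)^N$ sign patterns in $\{\pm1\}^M$.

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Let $q\ge19$ be a prime power, and take a generalized quadrangle of order $(q,q)$~\cite{PT}.
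It has $m=(q+1)(q^2+1)$ points and $m$ lines, with $q+1$ points on each line.
Two points lie on at most one line, and any three pairwise collinear points lie on a common line.

Put $n=\lfloor(q+1)/20\rfloor$.
Assign a vector $\Psi_x\in\R^n$ to each point $x$ and a vector $z_\ell\in\R^n$ to each line $\ell$.
The $m(q+1)$ numbers $\langle z_\ell,\Psi_x\rangle$, for $x\in\ell$, are quadratic polynomials in $2nm$ variables.
By Warren's theorem, they take at most
\[\left(\frac{4e(q+1)}n\right)^{2nm}\le(80e)^{m(q+1)/10}<2^{m(q+1)}\]
sign patterns.
Fix signs $s_{\ell,x}\in\{\pm1\}$ that form none of these patterns.

Join two points if they lie on a line $\ell$ and have opposite signs on $\ell$.
The resulting graph $G$ has no triangle, since a triangle would lie on a single line.
Choose unit vectors $v_x\in\R^m$ such that, for $x\ne y$, the inner product $\langle v_x,v_y\rangle$ is $0$ if $xy$ is an edge and $\frac1{2m}$ otherwise.
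Such vectors exist because the prescribed Gram matrix is diagonally dominant.
Let $X=\{\pm v_x\}$. No three of its points are pairwise orthogonal.

For each line $\ell$, the set $\{s_{\ell,x}v_x:x\in\ell\}$ has nonnegative inner products, so its diameter is at most $\frac\pi2$.
A space of dimension at most $n$ containing a positive function for each of these sets would realize the pattern $(s_{\ell,x})$.
So the dimension exceeds $(q+1)/20\ge m^{1/3}/20$.
\end{proof}

\begin{remark}
By~\cite{FHMNV}, the Vietoris--Rips complex of $X$ at scale $\frac\pi2$ has $\Z/2$-index at most $8\log^2(2m)$. So the obstruction in Theorem~\ref{thm:gap} is not detected by the index.
For other gaps between index and sign-rank, see~\cite{FHV}.

On the other hand, Corollary~\ref{cor:kernel} is nearly sharp here.
Since $G$ has no triangle, the Lov\'asz number of its complement is $O(m^{1/3})$; see~\cite{Alon}.
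Equivalently, there is a kernel $K_0$ on the vertices of $G$ that satisfies condition~(1), vanishes on edges, and has diagonal $O(m^{1/3})$.
Set $K(v_x,v_y)=K(-v_x,-v_y)=2K_0(x,y)$ and $K(v_x,-v_y)=0$.
This kernel is admissible for $\frac\pi2$ and gives a space of dimension $O(m^{1/3}\log m)$.
\end{remark}

\section{Generic embeddings and the Ham Sandwich theorem}

Two applications in~\cite{ABF2} hold whenever $n<P_d(\theta)$.
First, for every continuous map $f\colon S^d\to\R^n$ there is a set $A$ of diameter at most $\pi-\theta$ such that $\conv f(A)$ meets $\conv f(-A)$.
Second, any $n$ measurable subsets of the unit ball are simultaneously bisected by a weighted average of linear hyperplanes whose normals are pairwise within $\pi-\theta$.
Both statements fail once $n$ exceeds Delsarte's bound by the factor in Theorem~\ref{thm:main}.

\begin{corollary}
Let $n\ge90\,d\log(33(d+1))\,\Delta_d(\theta)$.
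\begin{compactenum}[(a)]
\item There is a polynomial embedding $f\colon S^d\to\R^{n+d+1}$ such that $\conv f(A)$ and $\conv f(-A)$ are disjoint for every $A$ of diameter at most $\pi-\theta$.
\item There are compact subsets $A_1,\dots,A_n$ of the unit ball in $\R^{d+1}$ with the following property.
Let $p_1,\dots,p_k\in S^d$ be pairwise within $\pi-\theta$, and let $\lambda_1,\dots,\lambda_k$ be convex coefficients. Then for some $i$,
\[\sum_j\lambda_j\operatorname{vol}\{x\in A_i:\langle x,p_j\rangle\ge0\}\ne\tfrac12\operatorname{vol}A_i.\]
\end{compactenum}
\end{corollary}

\begin{proof}
Let the odd polynomials $f_1,\dots,f_n$ span the space given by Theorem~\ref{thm:main}.
For (a), take $f(x)=(x,f_1(x),\dots,f_n(x))$.
Some linear functional is positive on $f(A)$, and it is then negative on $f(-A)$.

For (b), recall that the transform $g\mapsto\int_{S^d}\operatorname{sgn}\langle\cdot,x\rangle\,g(x)\,dx$ multiplies the spherical harmonics of each odd degree by a nonzero constant~\cite[Section~3.4]{Gro}.
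So $f_i$ is the transform of an odd polynomial $g_i$.
Choose $R>\max_i\|g_i\|_\infty$, and let
\[A_i=\{rx:x\in S^d,\ r\ge0,\ r^{d+1}\le(R+g_i(x))/2R\}.\]
The parts of $A_i$ on the two sides of $p^\perp$ differ in volume by $f_i(p)/(2R(d+1))$.
If all the equalities held, then $\sum_j\lambda_jf_i(p_j)=0$ for every $i$, contradicting~\eqref{eq:property}.
\end{proof}

\section{The Gromov--Hausdorff distance between spheres}

To apply Lemma~\ref{lem:HJ} we need economical coverings of $S^n$ by caps slightly smaller than hemispheres.
Harrison and Jeffs take the coordinate axes as centers.
We take coverings of coordinate blocks instead, a construction familiar from the approximation of balls by polytopes~\cite{BF,Koc}.
For $0<a\le\frac14$, put
\[b=a+2a^2\qquad\text{and}\qquad M_k=4k^2\log(3/a^2)\,(1-b^2)^{-k/2}.\]

\begin{lemma}\label{lem:block}
For every $k\ge1$ there are at most $M_k$ lines in $\R^k$, with pairwise angles at least $a^2$, such that every unit vector has inner product at least $a$ with a unit vector on one of them.
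\end{lemma}

\begin{proof}
This is clear for $k=1$.
For $k\ge2$, take a Euclidean $a^2$-net of $S^{k-1}$ with at most $(3/a^2)^k$ points.
The cap $\{x_1\ge b\}$ projects onto a $(k-1)$-ball of radius $\sqrt{1-b^2}$.
It therefore has normalized volume at least $\sigma=(1-b^2)^{k/2}/2k$.

Choose $\lfloor k\log(3/a^2)/\sigma\rfloor+1\le M_k$ uniformly random unit vectors.
By the union bound, with positive probability every point of the net has inner product at least $b$ with one of them.
Among the lines they span, keep a maximal subfamily with pairwise angles at least $a^2$.
Passing from the net to the sphere costs at most $a^2$ in the inner product, and so does passing to the subfamily.
\end{proof}

\begin{lemma}\label{lem:ghupper}
Let $k\ge1$ and $r\ge4/a^2$ be integers, and put $\theta=2a/\sqrt r$.
If $rM_k\le\theta^{-d}$, then $\pi-2d_\gh(S^d,S^n)\ge\theta$ whenever $d<n<rk$.
\end{lemma}

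\begin{proof}
Let $j\in\{d,n\}$.
Split $\R^{j+1}$ into at most $r$ coordinate blocks of dimension at most $k$, and apply Lemma~\ref{lem:block} in each block.
This gives at most $rM_k$ lines with pairwise angles at least $a^2\ge\theta$.
Since $rM_k\le\theta^{-d}\le(\sin\theta)^{-j}$, we can extend them to a projective code of angle $\theta$ with exactly $\lfloor rM_k\rfloor$ lines.

Every unit vector has a block of norm at least $1/\sqrt r$.
It therefore has inner product at least $a/\sqrt r\ge\sin(\theta/2)$ with some unit vector of the code.
So each Voronoi cell lies in a ball of radius $\frac\pi2-\frac\theta2$, and Lemma~\ref{lem:HJ} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gh}]
Both upper bounds follow from~\eqref{eq:LMW}.
For the lower bounds, fix $a\in(0,\frac14]$ and $\eta\in(0,1)$, and set
\[\ell=\log\frac nd,\qquad\kappa=\frac{1-\eta}{-\log(1-b^2)},\qquad k=\lfloor\kappa(d-2)\ell\rfloor,\qquad r=\Bigl\lceil\frac{n+1}k\Bigr\rceil.\]
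All estimates below hold as $\ell\to\infty$, uniformly in $d\ge3$.

We have $k/d\to\infty$ and $k/n\le\kappa\ell e^{-\ell}\to0$.
Hence $r=(1+o(1))n/k$, and eventually $4/a^2\le r\le e^\ell$. Moreover,
\[\theta=\frac{2a}{\sqrt r}=(2+o(1))\,a\sqrt\kappa\,\sqrt{1-\tfrac2d}\;\Gamma.\]
In particular $\theta=O(\sqrt\ell\,e^{-\ell/2})$, so
\[\log\theta^{-d}\ge\tfrac12d\ell-O(d\log\ell).\]
On the other hand, $d-2\ge d/3$ gives
\[\log(rM_k)\le\ell+\tfrac12(1-\eta)(d-2)\ell+O(\log(d\ell))\le\tfrac12d\ell-\tfrac16\eta d\ell+O(\log(d\ell)).\]
So $rM_k\le\theta^{-d}$ for large $\ell$, and Lemma~\ref{lem:ghupper} gives $\pi-2d_\gh(S^d,S^n)\ge\theta$.
Since $a^2\kappa\to1-\eta$ as $a\to0$, and $\eta$ is arbitrary, the asymptotic lower bound follows.

Now fix $a=\frac14$ and $\eta=\frac12$.
The argument gives an integer $\lambda\ge2$ and $c_1>0$ such that Lemma~\ref{lem:ghupper} applies, with $\theta\ge c_1\Gamma$, whenever $n\ge\lambda d$.
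For $d<n<\lambda d$, use the values of $k$ and $r$ chosen for the pair $(d,\lambda d)$.
Lemma~\ref{lem:ghupper} then gives the lower bound $c_1\sqrt{\log(e\lambda)/\lambda}$.
This suffices, because $\Gamma\le1$.
\end{proof}

\section{Conclusion}

Codes bound from below the number of odd functions needed to separate all sets of a given diameter from their antipodes.
Positive definite kernels bound that number from above, up to a factor $O(d\log d)$.
We close with the two gaps that our arguments leave open.

\begin{question}
For fixed $0<\theta<\frac\pi2$ and $0<\varepsilon<\theta$, is $N_d(\theta)\le e^{o(d)}P_d(\theta-\varepsilon)$?
By Theorem~\ref{thm:gap}, a proof would have to use more than the size of the largest code in a symmetric set.
\end{question}

\begin{question}
For fixed $d\ge3$, does $(\pi-2d_\gh(S^d,S^n))\sqrt{n/\log n}$ converge as $n\to\infty$?
Theorem~\ref{thm:gh} places its limit points in $[2\sqrt{d-2},\,2\sqrt d]$.
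\end{question}

\end{document}
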